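# A Denotational Product Construction for Non-Terminating Traces of Effectful Higher-Order Programs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Watanabe, Kori, Sekiyama, Kura and Unno reduce the verification of terminating traces of effectful higher-order programs to weakest pre-conditions of product programs. We extend this reduction to infinite traces and determine its exact range. Effects may be arbitrary monotone operations on a complete lattice, and each recursion in the product is marked as a least or a greatest fixed point. Every ω-regular property has a finite-state product of polynomial size that preserves the type order. In general, a property has a product raising the order by at most $r$ if and only if it is a Boolean combination of $\Sigma^0_{r+2}$ sets. For programs with continuous sampling and both angelic and demonic choice, the product computes the value of the induced stochastic game.

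## 1 Introduction

*Temporal verification* compares the traces of a system with a specification. A *product construction* combines the two into a single system, so that a non-temporal question about the product answers the temporal one.

Watanabe et al. [1] give such a construction for effectful higher-order programs with recursion. Their product passes the state of a deterministic automaton through the program. Its weakest pre-condition is, for instance, the probability of terminating with an accepted trace. Only terminating runs contribute, and they leave ω-regular properties and continuous distributions as future work. Reductions of ω-regular verification to higher-order fixed points are known for Boolean truth values [2, 3, 4]. We know of none for general quantitative effects, and of no description of the properties that such reductions can reach.

We address both questions. Our contributions are as follows:

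- We give a product construction for infinite traces, valid for all monotone effects on all complete lattices. For ω-regular properties it is finite-state and of polynomial size (§4, §6).
- We extend it to every property of finite Borel rank, at the cost of one type order per Borel level (§5).
- We prove that this cost is optimal and that no other property has a product (§7).
- We identify the computed quantity with a probability, or more generally a game value, in the presence of continuous distributions (§8).

We work with sets and complete lattices, rather than the enriched categories of [1]. This setting accommodates the effects of all four case studies of [1]. We do not provide a solver.

After an overview (§2), we state the main theorem in §3. Related work is discussed in §9.

## 2 Overview

Consider the program

$$\mathbf{let\ rec}\ \mathtt{walk}\ () = ()^{a}\oplus_{1/3}(\mathtt{walk}\ ();\ \mathtt{walk}\ ())^{b}\ \mathbf{in}\ \mathtt{walk}\ ().$$

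With probability $1/3$ a call emits $a$ and returns. Otherwise it emits $b$ and recurses twice. The program diverges with probability $1/2$, and almost every divergent run emits $a$ infinitely often. So the property "infinitely many $a$" has probability $1/2$, all of it carried by non-terminating runs.

Give $a$ priority 2 and every other letter priority 1. Our product passes to each closure its *age*, the greatest priority seen since the closure was bound. A recursive call of age $p$ goes to a copy $G_p$ of the function. With a continuation $k$, the product simplifies to

$$\nu G_2.\ \mu G_1.\ \lambda k.\ \tfrac13\,k(2)+\tfrac23\,G_1\big(\lambda q.\ G_q(\lambda q'.\,k(\max(q,q')))\big).$$

The argument $q$ tells the second recursive call what happened during the first. This expression denotes $k\mapsto(1+k(2))/2$, which gives $1/2$ at $k=0$. Least fixed points alone would give $0$.

The construction works because every infinite run contains an infinite chain of recursive calls, and the ages along that chain summarise the trace. For more complex properties, we replace $\nu G_2.\mu G_1$ by a fixed-point operator of higher type.

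## 3 Source and Target Programs

Alphabets are countable and discrete. In $\Lambda^\omega$, the $\Sigma_1$ sets are the open sets, the $\Pi_n$ sets are the complements of $\Sigma_n$ sets, and the $\Sigma_{n+1}$ sets are the countable unions of $\Pi_n$ sets. We write $\mathrm{BC}_n$ for the finite Boolean combinations of $\Sigma_n$ sets. A set has *finite rank* if it lies in some $\mathrm{BC}_n$. We fix an alphabet $A$ of events.

### 3.1 Syntax and Runs

We take programs in continuation-passing form. The standard call-by-value translation [19] puts the programs of [1] into this form, with products and sums of function types Church-encoded. Type orders refer to this form.

$$\mathbf t::=b\mid\neg(\mathbf t_1,\dots,\mathbf t_n)$$

$$C::=f(\bar x)\mid \mathbf{rec}\ f(\bar x)=C\ \mathbf{in}\ C\mid z\leftarrow o(\bar x);C\mid \mathbf{if}\ x\ \mathbf{then}\ C\ \mathbf{else}\ C\mid\mathbf{emit}\ x;C\mid\mathbf{halt}\ x$$

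A *data type* $b$ is a set and has order 0. The *function type* $\neg(\bar{\mathbf t})$ has order $1+\max_i\mathrm{ord}(\mathbf t_i)$, where $\max\emptyset=0$. Operations $o$ take and return data, and $\mathbf{emit}$ and $\mathbf{halt}$ take data. A *program* is a closed well-typed command with distinct bound names. Its order is the largest order of its variables.

A *source program* is a program in which every function body emits a letter before making a call. Its infinite runs therefore have infinite traces. Any program can be given this form by emitting a silent letter at the start of each body, and the specification then also says how silent divergence is judged.

**Definition 3.1 (interpretation).** An *interpretation* consists of a complete lattice $\Omega$ and, for each operation $o$ and arguments $\bar v$, a set $E_o(\bar v)$ of results and a monotone map $\tau_o(\bar v)\colon\Omega^{E_o(\bar v)}\to\Omega$. A *pure* operation is a fixed function on data: it has one result, and $\tau_o(\bar v)$ is the identity. The other operations are *effects*.

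The map $\tau_o(\bar v)$ is the weakest pre-condition transformer of the operation, such as an expectation or a supremum. No continuity is assumed.

A *state* $(C,\eta,h)$ consists of a command, a list $\eta$ of bindings, and the trace $h\in A^*$ so far. Variables are bound to data or to closures $\langle f,\eta'\rangle$. For a definition $f(\bar x)=B$, the *definition step* and the *call step* are

$$(\mathbf{rec}\ f(\bar x)=B\ \mathbf{in}\ C,\ \eta,\ h)\to(C,\ \eta[f\mapsto\langle f,\eta\rangle],\ h),$$

$$(g(\bar z),\ \eta,\ h)\to(B,\ \eta'[f\mapsto\langle f,\eta'\rangle,\ \bar x\mapsto\eta(\bar z)],\ h)\qquad\text{if }\eta(g)=\langle f,\eta'\rangle.$$

An operation has one outgoing edge for each result. Conditionals behave as usual, $\mathbf{emit}$ extends $h$, and $\mathbf{halt}$ has no edge.

### 3.2 The Verification Problem

A *system* over a complete lattice $D$ is a graph with an initial state and, for each state $s$ with outgoing edges $E(s)$, a monotone map $F_s\colon D^{E(s)}\to D$. Let $\mathcal W$ be a set of infinite paths from the initial state.

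**Definition 3.2 (certificate).** A *lower certificate* for $\mathcal W$ is a set of nodes. Each node $n$ has a state $s$, a value $\|n\|\in D$, and for each $e\in E(s)$ a set $n\cdot e$ of *children* at the target of $e$. Some nodes at the initial state are *roots*. We require:

- **(C1)** $\|n\|\le F_s(G^n)$, where $G^n_e:=\bigvee\{\|n'\|:n'\in n\cdot e\}$.
- **(C2)** Every infinite sequence of nodes that starts at a root and passes to children follows a path in $\mathcal W$.

The *value* of the certificate is the join of its root values. An *upper certificate* is a lower certificate for the reversed order on $D$.

The *lower value* of $\mathcal W$ is the join of the values of its lower certificates. The *upper value* is the meet of the values of the upper certificates for the complement of $\mathcal W$. Both are attained, by taking disjoint unions, and both are monotone in the maps $F_s$.

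**Lemma 3.3.** The lower value is at most the upper value.

*Proof.* Otherwise a lower and an upper certificate have roots with $\|n\|\not\le\|m\|$. By (C1) and monotonicity, there is an edge $e$ with children $n'\in n\cdot e$ and $m'\in m\cdot e$ such that $\|n'\|\not\le\|m'\|$. Repeating this gives an infinite path in both $\mathcal W$ and its complement. ∎

A program and a *post-condition* $Q(v,h)\in\Omega$ define a system. The map $F_s$ is $\tau_o(\bar v)$ at an operation, the constant $Q(\eta(x),h)$ at $\mathbf{halt}\ x$, and the identity elsewhere.

> **Problem: Value of a Trace Property.** Given a source program $M$, an interpretation, a post-condition and $L\subseteq A^\omega$, consider the set of infinite runs whose trace is in $L$. Show that its lower and upper values agree, and compute their common value $\mathrm{val}(M,L)$.

For $L=\emptyset$ only terminating runs contribute, as in [1]. In §8 we show that $\mathrm{val}$ has the expected meaning for probability and nondeterminism.

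### 3.3 Target Programs and the Main Theorem

A *target program* contains no $\mathbf{emit}$, and each of its definitions is marked $\sigma\in\{\mu,\nu\}$. Its post-condition depends only on the halting value. Data types denote discrete posets, and $\neg(\bar{\mathbf t})$ denotes the complete lattice of monotone maps $\prod_i[\![\mathbf t_i]\!]\to\Omega$. The *weakest pre-condition* is defined by

$$\begin{aligned}
\mathrm{wp}(f(\bar x))\rho&=\rho(f)(\rho\bar x),\\
\mathrm{wp}(z\leftarrow o(\bar x);C)\rho&=\tau_o(\rho\bar x)\big(v\mapsto\mathrm{wp}(C)\rho[z\mapsto v]\big),\\
\mathrm{wp}(\mathbf{rec}^\sigma f(\bar x)=B\ \mathbf{in}\ C)\rho&=\mathrm{wp}(C)\rho\big[f\mapsto\sigma G.\lambda\bar v.\,\mathrm{wp}(B)\rho[f\mapsto G,\bar x\mapsto\bar v]\big],
\end{aligned}$$

with the evident clauses for $\mathbf{if}$ and $\mathbf{halt}$. We use $\mathbf{let}$, $\lambda$, $\mu$, $\nu$, currying and pure expressions as syntactic sugar. Naming subterms and uncurrying removes them without raising the order.

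Let $\mathtt{read}$ be an effect with result set $A$, and let

$$U:=\mathbf{rec}\ f()=(z\leftarrow\mathtt{read}();\ \mathbf{emit}\ z;\ f())\ \mathbf{in}\ f().$$

**Theorem 3.4 (main theorem).** For $L\subseteq A^\omega$ and $r\ge0$, the following are equivalent.

1. $L\in\mathrm{BC}_{r+2}$.
2. There is a syntax-directed translation $M\mapsto M^\times$ from source to target programs that adds only pure operations, satisfies $\mathrm{ord}(M^\times)\le\mathrm{ord}(M)+r$, and gives
$$\mathrm{val}(M,L)=\mathrm{wp}(M^\times)$$
for every interpretation and post-condition. Here $M^\times$ passes the trace to the post-condition as data.
3. There is a target program $N$ of order at most $r+1$ with $\mathrm{wp}(N)=\mathrm{val}(U,L)$ for every interpretation. Its only effect is $\mathtt{read}$, and its post-condition takes only the values $\bot$ and $\top$.

The translation in (2) introduces no new $\mathbf{halt}$, and (3) follows by taking $N=U^\times$. We prove (1)⇒(2) in §4–§6 and (3)⇒(1) in §7.

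## 4 Synchronisation with Ages

A monotone map $F\colon D^\Lambda\to D$ is a one-state system with edge set $\Lambda$. We call $W\subseteq\Lambda^\omega$ *determined* if its lower and upper values agree for all complete lattices $D$ and all such $F$. We then write $\mathrm{Fix}_W(F)$ for the common value. In this section $\mathrm{Fix}_W$ is a primitive; §5 expresses it by $\mu$ and $\nu$.

**Definition 4.1 (monitor).** A *monitor* consists of a set $Y$ with an initial state $y_0$, a countable monoid $P$ of *colours*, a map $\delta\colon Y\times A\to P\times Y$, and a set $W\subseteq P^\omega$. Running $\delta$ on $w\in A^\omega$ produces colours $c_0c_1\cdots$. The monitor *recognises* $L$ if, for all $w$ and all $n_0<n_1<\cdots$,

$$w\in L\iff(c_{n_i}\cdots c_{n_{i+1}-1})_{i\ge0}\in W.$$

**Example 4.2 (parity).** Every ω-regular language is recognised by a finite deterministic parity automaton [18]. Such an automaton is a monitor with $P=(\{0,\dots,d\},\max,0)$. Here $W$ is the *parity condition*: the greatest colour occurring infinitely often is even.

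**Example 4.3 (arbitrary properties).** Let $Y=P=A^*$ and $\delta(h,a)=(ha,ha)$. The product of $p$ and $q$ in $P$ is $q$ if $q\ne\epsilon$, and $p$ otherwise. Let $W$ consist of the strictly prefix-increasing sequences whose limit is in $L$. This monitor recognises $L$. The increasing sequences form a closed set on which the limit is continuous. Hence $L\in\mathrm{BC}_n$ implies $W\in\mathrm{BC}_n$.

**Definition 4.4 (product).** Put $b^\times=b$ and $\neg(\bar{\mathbf t})^\times=\neg(P,Y,\bar{\mathbf t}^\times)$. For a function $\theta$ of translated type, define

$$\theta{\restriction}p:=\lambda(q,y,\bar x).\,\theta(pq,y,\bar x).$$

Then $(\theta{\restriction}p){\restriction}q=\theta{\restriction}(pq)$. The prefix $\mathbf{age}\ p$ rebinds each source function variable $g$ in scope to $g{\restriction}p$. With a variable $y$ for the monitor state, initially $y_0$, define

$$\begin{aligned}
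f(\bar x)^\times&=f(1,y,\bar x),\\
(\mathbf{halt}\ x)^\times&=\mathbf{halt}\ (x,y),\\
(\mathbf{emit}\ x;C)^\times&=(p,y)\leftarrow\delta(y,x);\ \mathbf{age}\ p;\ C^\times,\\
(\mathbf{rec}\ f(\bar x)=B\ \mathbf{in}\ C)^\times&=\mathbf{let}\ f=\mathrm{Fix}_W(\Phi)\ \mathbf{in}\ C^\times,
\end{aligned}$$

where $1$ is the unit of $P$ and

$$\Phi(G)=\lambda(q,y,\bar x).\ \mathbf{age}\ q;\ \mathbf{let}\ f=\lambda(p,y',\bar x').\,G_p(qp,y',\bar x')\ \mathbf{in}\ B^\times.$$

In $\Phi$, the prefix $\mathbf{age}\ q$ applies to the variables in scope at the definition, so not to $f$ or $\bar x$. Operations and conditionals are translated homomorphically.

We assume that $Q(v,h)$ depends on $h$ only through the monitor state, so that it serves as the post-condition of $M^\times$. In Example 4.3 this is automatic.

To state the key lemmas, number the steps of a run. A definition or call step $t$ gives the *tag* $t$ to the closure that it binds to $f$. Tags are copied along with closures. The *parent* of a call is the tag of the closure called. Following parents from a call of $f$ leads back to a definition step of $f$.

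A *chain of $f$* is an infinite sequence $t_0<t_1<\cdots$ in which $t_0$ is a definition step of $f$ and each $t_i$ is the parent of $t_{i+1}$. Let $c(t,u)$ be the product of the colours emitted between steps $t$ and $u$. The *age sequence* of the chain is $c(t_1,t_2),c(t_2,t_3),\dots$.

**Lemma 4.5.** Every infinite run of a program has a chain.

**Lemma 4.6 (key lemma).** Let $M$ be any program, and translate each definition $f$ using its own determined set $W_f\subseteq P^\omega$. Let $\mathcal W_+$ be the set of infinite runs in which, for every $f$, every chain of $f$ has its age sequence in $W_f$. Define $\mathcal W_-$ likewise with the complements of the $W_f$. Then $\mathrm{wp}(M^\times)$ is the value of a lower certificate for $\mathcal W_+$ and of an upper certificate for $\mathcal W_-$.

Both lemmas are proved in §6.

**Theorem 4.7 (correctness).** If the monitor recognises $L$ and $W$ is determined, then $\mathrm{val}(M,L)$ exists and equals $\mathrm{wp}(M^\times)$ for every source program $M$.

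*Proof.* Every infinite run has a chain. A letter is emitted between any two calls, so the age sequence of that chain is in $W$ exactly when the trace is in $L$. Thus runs in $\mathcal W_+$ have traces in $L$, and runs in $\mathcal W_-$ have traces outside $L$. By Lemma 4.6, $\mathrm{wp}(M^\times)$ is at most the lower value and at least the upper value. Lemma 3.3 gives equality. ∎

## 5 Recursion along the Borel Hierarchy

Call $W\subseteq\Lambda^\omega$ *$r$-definable* if it is determined and $\mathrm{Fix}_W(F)$ has an expression, uniform in $D$ and $F$, with these properties:

- It is built from one occurrence of $F$, pure operations, conditionals, abstraction, application, $\mu$ and $\nu$.
- When $D$ denotes a function type of order $m$, its variables have order at most $m+r$.

In each lemma below we give an expression and construct a lower certificate with that value. The same construction for the reversed order and the complement of $W$ gives an upper certificate with that value. Lemma 3.3 then proves both determinacy and correctness of the expression.

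### 5.1 Parity Conditions

The first lemma is a form of the game characterisation of nested fixed points [11].

**Lemma 5.1.** The parity condition on a finite set of priorities $p_1<\dots<p_m$ is 0-definable, by

$$\sigma_mX_{p_m}.\cdots\sigma_1X_{p_1}.\,F(X),$$

where $\sigma_i$ is $\nu$ for even $p_i$ and $\mu$ for odd $p_i$.

*Proof.* We use induction on $m$. For $m=0$, the map $F$ is a constant and one node suffices.

For $m>0$, let $H(X)$ be the inner expression with $X_{p_m}=X$. By induction it is the value of a lower certificate $Z(X)$ for $F(-,X)$ over the smaller priorities.

If $p_m$ is even, take $Z(\nu H)$ and make all roots $p_m$-children of every node. Their join is $\nu H$, so (C1) holds. An infinite path either uses $p_m$ infinitely often or eventually follows the original certificate.

If $p_m$ is odd, put $X^\alpha=\bigvee_{\beta<\alpha}H(X^\beta)$ and choose $\gamma$ with $X^\gamma=\mu H$. Take the disjoint union of the $Z(X^\alpha)$ for $\alpha\le\gamma$, with the roots of $Z(X^\gamma)$ as roots. Give each node of $Z(X^\alpha)$ the roots of all $Z(X^\beta)$, $\beta<\alpha$, as $p_m$-children. Their join is $X^\alpha$, so (C1) holds. Every path uses $p_m$ finitely often, so (C2) follows by induction.

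For the upper certificate, reverse the order and add one to each priority. ∎

**Lemma 5.2.** Every $W\in\mathrm{BC}_2$ is 0-definable.

*Proof.* First suppose $W=\bigcup_jC_j$ with each $C_j$ closed. Let $j(h)$ be the least $j<|h|$ such that $h\Lambda^\omega$ meets $C_j$, or $|h|$ if there is none. Along a word $w$ this number never decreases, and it changes finitely often exactly when $w\in W$.

A Boolean combination of finitely many such conditions is an ω-regular condition on the sequence of changes. So for any $W\in\mathrm{BC}_2$ there are a parity condition $W'$ and a map $\varphi$ from nonempty words to priorities such that $w\in W$ exactly when the $\varphi$-values of its prefixes form a word in $W'$.

On the lattice $D^{\Lambda^*}$, which has the same type order as $D$, define

$$F'(G)(h)=F\big(a\mapsto G_{\varphi(ha)}(ha)\big).$$

Our expression is $\mathrm{Fix}_{W'}(F')(\epsilon)$. From an optimal lower certificate for $F'$, form nodes $(n,h)$ with value $\|n\|(h)$. The roots are the pairs $(n,\epsilon)$ with $n$ a root. The $a$-children of $(n,h)$ are the pairs $(n',ha)$ with $n'\in n\cdot\varphi(ha)$. Both (C1) and (C2) are inherited. ∎

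### 5.2 Trading a Borel Level for a Type Order

Let $U_0,U_1,\dots$ be open subsets of $\Lambda^\omega$. For a finite word $h$ and an infinite word $w$, put

$$T_i(h)=\{j<i:h\Lambda^\omega\subseteq U_j\},\qquad T_i(w)=\{j<i:w\in U_j\}.$$

Along the prefixes of $w$, the sets $T_i(h)$ increase and eventually equal $T_i(w)$. Call a sequence $h_1,h_2,\dots$ of strictly increasing nonempty prefixes of $w$ *true for $w$* if $T_i(h_i)=T_i(w)$ for all $i$.

**Lemma 5.3.** Let $W\subseteq\Lambda^\omega$ and $W'\subseteq(\Lambda^*)^\omega$. Suppose that a sequence true for $w$ is in $W'$ exactly when $w\in W$. If $W'$ is $r$-definable, then $W$ is $(r+1)$-definable.

*Proof.* The idea is to guess that $w\notin U_j$ and to install a handler that restarts level $j+1$ if the guess is refuted. The calls that are never abandoned form a true sequence.

*The expression.* Let $D'$ be the lattice of monotone maps $\mathbb N\times\Lambda^*\times D^{\Lambda^*}\to D$, with the first two arguments discrete. Its type order is one more than that of $D$. Given $G\in(D')^{\Lambda^*}$ and arguments $(i,h,k)$, define

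$$\begin{aligned}
R(h')&=\text{if }T_i(h')\ne T_i(h)\text{ then }k(h')\text{ else }G_{h'}(i+1,h',k),\\
H(h')&=\text{if }h'\Lambda^\omega\subseteq U_i\text{ then }k\text{ else }R,\\
J(h')&=\text{if }T_i(h')\ne T_i(h)\text{ then }k(h')\text{ else }G_{h'}(i+1,h',H(h')),
\end{aligned}$$

and put $F'(G)(i,h,k)=F(a\mapsto J(ha))$. This is monotone in $G$ and $k$. Our expression is $\mathrm{Fix}_{W'}(F')(0,\epsilon,k_0)$, where $k_0=\mu X.X$. The argument does not use the value of $k_0$, so it also applies with the order reversed.

*The certificate.* Take an optimal lower certificate for $F'$ and $W'$. The new nodes are *stacks*, that is, paths

$$n_0\xrightarrow{h_1}n_1\xrightarrow{h_2}\cdots\xrightarrow{h_i}n_i$$

from a root, such that $\epsilon=h_0,h_1,\dots,h_i$ are strictly increasing prefixes and $T_l(h_l)=T_l(h_i)$ for all $l\le i$.

Let $R_l,H_l,J_l$ be the maps above computed from $G^{n_l}$ and $(l,h_l,k_l)$, where $k_{l+1}=H_l(h_{l+1})$. The value of the stack is $\|n_i\|(i,h_i,k_i)$. The roots are the stacks with $i=0$, so the certificate has the required value.

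For a letter $a$, put $h'=h_ia$. Let $j\le i$ be greatest with $T_j(h')=T_j(h_j)$; the index $0$ always qualifies. The $a$-children are the stacks obtained by keeping $n_0,\dots,n_j$ and appending an $h'$-child of $n_j$. The join of their values is

$$G^{n_j}_{h'}(j+1,h',H_j(h')).\tag{$*$}$$

*Condition (C1).* The value of the stack is at most $F(a\mapsto J_i(h_ia))$. So it suffices to show that $J_i(h')$ equals $(*)$. For $j=i$ this is the definition of $J_i$.

Suppose $j<i$. Then $J_i(h')=k_i(h')$. For $j<l<i$ we have $T_l(h')\ne T_l(h_l)$, so $k_{l+1}(h')=k_l(h')$. Hence $J_i(h')=k_{j+1}(h')$.

By maximality of $j$, the index $j$ belongs to $T_{j+1}(h')$ but not to $T_{j+1}(h_{j+1})$. Therefore $H_j(h')=k_j$ and $k_{j+1}=R_j$. Since $T_j(h')=T_j(h_j)$, we obtain $J_i(h')=R_j(h')=G^{n_j}_{h'}(j+1,h',k_j)$, which is $(*)$.

*Condition (C2).* Consider an infinite path of stacks reading $w$. After each step, the top label is the prefix of $w$ read so far. Fix $l$. Once $T_l$ of this prefix has stabilised, every step from a stack of height $i$ has $j\ge\min(l,i)$. So the height reaches $l$, and afterwards the entries up to $l$ never change.

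The stacks thus converge to an infinite path from a root of the original certificate. Its labels are true for $w$ and form a word in $W'$. Hence $w\in W$. ∎

**Theorem 5.4.** Every $W\in\mathrm{BC}_{r+2}$ is $r$-definable.

*Proof.* Lemma 5.2 is the case $r=0$. Let $r>0$. Each $\Sigma_{r+2}$ set is obtained from open or closed sets by $r+1$ alternating countable unions and intersections, with a union outermost. List as $U_0,U_1,\dots$ all open sets that occur, directly or complemented, in such a description of $W$.

Obtain $W'$ by replacing each $U_j$ with the clopen set

$$\{(h_1,h_2,\dots):h_{j+1}\Lambda^\omega\subseteq U_j\}.$$

Then $W'\in\mathrm{BC}_{r+1}$. A sequence true for $w$ belongs to this clopen set exactly when $w\in U_j$. Apply the induction hypothesis and Lemma 5.3. ∎

*Proof of Theorem 3.4, (1)⇒(2).* Use the monitor of Example 4.3, and replace each $\mathrm{Fix}_W$ by its expression from Theorem 5.4. The translation of types preserves order, so the total increase is at most $r$. Theorem 4.7 gives correctness. ∎

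**Corollary 5.5 (ω-regular properties).** Let $L$ be given by a deterministic parity automaton with priorities $0,\dots,d$, and let $Q$ depend on the trace only through the automaton state. Then $\mathrm{val}(M,L)=\mathrm{wp}(M^\times)$ for a product of the same order as $M$ and of size polynomial in $|M|$ and $d$. The automaton enters only through finite data types and pure operations on them.

*Proof.* Use Example 4.2 and Lemma 5.1. Each $\mathbf{age}$ adds one binding per function variable in scope. Each definition adds $d+1$ fixed points and a case distinction on the priority. ∎

## 6 Proofs of the Key Lemmas

### 6.1 Existence of Chains

We prove a refinement of Lemma 4.5 that is needed in §7. Call the bindings of $f$ made by definition and call steps *recursive*, and the bindings of $\bar x$ *parameters*. By induction on the run, the closure in a recursive binding captures exactly the part of the list preceding that binding. The number of recursive bindings in that part is fixed by the program text. We call it the *depth* of $f$.

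Fix an infinite run. A tag is *live* if it is the parent of a call none of whose function arguments has a live tag. This is a definition by induction on type order. A call is *fresh* if no parameter has a live tag in the environment that the call produces.

The *spine* $u_1,u_2,\dots$ is defined as follows. Let $u_0$ denote the start of the run. Given $u_i$, let $c_i$ be the first call after $u_i$, and let $\eta_i$ be the environment in which $c_i$ is made. Let $u_{i+1}$ be the earliest fresh call in the run whose parent is the tag of a recursive binding of $\eta_i$.

A definition is *dominant* if it is called by $u_i$ for infinitely many $i$, and has least depth among the definitions with this property.

**Lemma 6.1.** The spine is well defined. There is exactly one dominant definition, and it has a chain.

*Proof.* Steps other than calls shorten the command, so $c_i$ exists. The list $\eta_i$ extends the environment produced by $u_i$ with data and recursive bindings only. Hence none of its parameters is live.

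Either some argument of $c_i$ is live, or its callee is live by definition. So some recursive binding of $\eta_i$ has a live tag $t$. Choose a call with parent $t$ and no live argument. The environment it produces consists of a prefix of $\eta_i$, a recursive binding, and those arguments. This call is fresh, so $u_{i+1}$ exists.

If $u_{i+1}$ calls a definition of depth $j$, then its environment retains the first $j$ recursive bindings of $\eta_i$. It replaces the next one, whose tag is the parent of $u_{i+1}$, by a binding with tag $u_{i+1}$.

Let $j$ be the least depth occurring infinitely often on the spine. Eventually no smaller depth occurs. From then on, spine calls of greater depth preserve the $(j+1)$-st recursive binding. So each spine call of depth $j$ is the parent of the next one of depth $j$. These calls all call the same definition. Together with their ancestors they form a chain. ∎

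### 6.2 Proof of Lemma 4.6

The nodes of the lower certificate are finite runs with decorations, defined inductively below. The children of a node are its decorated one-step extensions, and the root is the empty run.

The decorations assign to each tag $t$ a semantic function $\theta_t$ of the translated type. The *semantic environment* $\rho$ at the end of a run keeps data unchanged. It sends a closure with tag $t$ to $\theta_t{\restriction}p$, where $p$ is the product of the colours emitted since $t$. If the final command is $C$ and the monitor state is $y$, the node has value $\mathrm{wp}(C^\times)$ at $\rho$ and $y$. In particular the root has value $\mathrm{wp}(M^\times)$.

*Operations, conditionals, emissions and halts.* These need no decoration, and (C1) holds with equality. For an emission of colour $p$, the new semantic environment is $\rho{\restriction}p$, as the translation prescribes.

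*A definition step $t_0$ of $f$.* Let $\rho_0$ be the current semantic environment, and let $\Phi_0$ be the denotation of $\Phi$ under $\rho_0$. Put $\theta_{t_0}=\mathrm{Fix}_{W_f}(\Phi_0)$. Fix a lower certificate $Z_{t_0}$ for $\Phi_0$ and $W_f$ with this value. Again (C1) holds with equality.

*A call step $u$.* Let $t$ be its parent and $t_0$ its ancestral definition step, and put $q=c(t_0,u)$. We decorate $u$ with any *eligible* node $n_u$ of $Z_{t_0}$. The eligible nodes are the roots if $t=t_0$, and the members of $n_t\cdot c(t,u)$ otherwise. Put

$$\theta_u(p,y',\bar v')=G^{n_u}_p(qp,y',\bar v').$$

Let $\bar v$ be the semantic arguments of the call. The value before the call is

$$\theta_t(c(t,u),y,\bar v)=\bigvee_{n\text{ eligible}}\|n\|(q,y,\bar v).$$

For $t=t_0$ this holds by the choice of $Z_{t_0}$. Otherwise it follows from the definition of $\theta_t$ and the equation $c(t_0,t)\,c(t,u)=q$.

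By (C1) for $Z_{t_0}$, the term for $n$ is at most $\Phi_0(G^n)(q,y,\bar v)$. With $n_u=n$, this is the weakest pre-condition of $B^\times$ at $y$ and

$$(\rho_0{\restriction}q)[f\mapsto\theta_u,\ \bar x\mapsto\bar v].$$

This is the semantic environment after the call, because the captured closures have aged by $q$ since $t_0$. So the term for $n$ is at most the value of the child decorated by $n$, which proves (C1).

*Infinite paths.* Let $t_0,t_1,\dots$ be a chain of $f$ on an infinite decorated run. Then $n_{t_1},n_{t_2},\dots$ is a path from a root of $Z_{t_0}$, labelled by the age sequence. That sequence is therefore in $W_f$, which proves (C2).

Finally, reversing the order of $\Omega$ reverses the order of every type. Since $W_f$ is determined, $\mathrm{Fix}_{W_f}(\Phi_0)$ is also the value of an upper certificate for the complement of $W_f$. The same construction with these certificates gives the upper certificate for $\mathcal W_-$. ∎

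## 7 Optimality

*Proof of Theorem 3.4, (3)⇒(1).* Take $\Omega=\mathcal P(A^\omega)$ and

$$\tau_{\mathtt{read}}(X)=\bigcup_{a\in A}aX_a.$$

Each $w\in A^\omega$ determines a run, in which successive reads return the letters of $w$.

**Step 1: $\mathrm{val}(U,L)=L$.** For $w\in L$, label each state of the run on $w$ by the singleton of the unread suffix. This is a lower certificate of value $\{w\}$. For $w\notin L$, the complements of these singletons form an upper certificate of value $A^\omega\setminus\{w\}$. Lemma 3.3 gives the claim, so $\mathrm{wp}(N)=L$.

**Step 2: reading membership from the run.** Apply Lemma 4.6 to $N$ with one-element $P$ and $Y$. Take $W_f=\emptyset$ for definitions marked $\mu$, and $W_f=P^\omega$ for those marked $\nu$. By Lemma 5.1 with a single priority, $\mathrm{wp}(N^\times)=\mathrm{wp}(N)$.

If $w\in L$, then (C1) lets us follow the run on $w$ through the lower certificate, keeping the unread suffix inside the value of the current node. So the run either halts with $\top$, or is infinite and has no chain of a $\mu$-definition. If $w\notin L$, we follow the upper certificate and keep the suffix outside the value. Then the run either halts with $\bot$, or is infinite and has no chain of a $\nu$-definition.

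By Lemma 6.1, $w\in L$ exactly when the run halts with $\top$, or is infinite with its dominant definition marked $\nu$.

**Step 3: counting quantifiers.** Put $k=r+1$, and read $\Sigma_0$ and $\Pi_0$ as "clopen". The first $m$ steps of the run depend only on the first $m$ letters of $w$. So halting with $\top$ is an open condition, and having an infinite run is a closed one. We work relative to this closed set.

By induction on $j\ge1$, the condition "step $t$ creates a live tag of order at most $j$" is $\Sigma_j$. Indeed, it asks for some call $u$ with parent $t$ whose arguments are not live. On each cylinder of length $u$, this is a finite conjunction of $\Pi_{j-1}$ conditions.

Parameters have order at most $k-1$. So on each sufficiently long cylinder, freshness of a given call is $\Pi_{k-1}$. Fix numbers $u_1,\dots,u_m$ and $c_0,\dots,c_{m-1}$. Whether they describe the beginning of the spine depends on a finite part of the run and the freshness of finitely many calls. This condition is therefore $\Sigma_k$.

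Taking a countable union, "the $m$-th spine call is a call of $f$" is $\Sigma_k$. Hence "$f$ is called infinitely often on the spine" is $\Pi_{k+1}$. There are finitely many definitions, so dominance is a finite Boolean combination of these conditions. Step 2 now gives $L\in\mathrm{BC}_{k+1}=\mathrm{BC}_{r+2}$. ∎

**Remark 7.1.** If $N$ has no definition marked $\nu$, Step 2 shows that $L$ is open. So products using only least fixed points, as in [1], cannot express "infinitely many $a$" when $|A|\ge2$. Theorem 3.4 also shows that no property of infinite Borel rank has a product in the target language, at any order.

## 8 Case Study: Continuous Sampling and Nondeterminism

Let $\Omega=[0,1]$, and consider three effects:

- $\mathtt{angel}$ has results in $\mathbb N$ and is interpreted by $\sup$.
- $\mathtt{demon}$ has results in $\mathbb N$ and is interpreted by $\inf$.
- $\mathtt{sample}$ has results in $[0,1]$. It is interpreted by any monotone functional that agrees with the Lebesgue integral on Borel functions, such as the upper integral.

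Assume that the data types of $M$ are measurable spaces, and that its pure operations and $Q$ are measurable. The state space $S$ is then a countable disjoint union of finite products of data types, and the successor maps are measurable.

A *strategy* for Angel or Demon is a measurable map from finite runs to choices. Samples are independent and uniform. The *payoff* is $Q(v,h)$ on a halting run. On an infinite run it is 1 if the trace is in $L$, and 0 otherwise.

**Theorem 8.1.** If $L$ has finite rank, then

$$\mathrm{wp}(M^\times)=\sup_{\pi}\inf_{\pi'}\mathbb E^{\pi,\pi'}[\mathrm{payoff}]=\inf_{\pi'}\sup_{\pi}\mathbb E^{\pi,\pi'}[\mathrm{payoff}],$$

where $\pi$ and $\pi'$ range over the strategies of Angel and Demon. In particular, without nondeterminism and with $Q=0$, $\mathrm{wp}(M^\times)$ is the probability of an infinite run with trace in $L$.

*Proof.* We first obtain measurable certificates, by applying Theorem 5.4 to a lattice of functions modulo null sets.

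*The lattice.* Let $K$ be the Markov kernel on $S$ in which both players choose $i$ with probability $2^{-i-1}$, and halting states stay fixed. For the initial state $s_0$, put

$$\kappa=\sum_{n\ge0}2^{-n-1}K^n(s_0,\cdot).$$

Then $\kappa K\le2\kappa$, and every conull measurable set contains $s_0$. Let $D$ consist of the measurable maps $S\to[0,1]$ modulo $\kappa$-null sets. By the existence of essential suprema, $D$ is a complete lattice. Each join or meet in $D$ is attained by a countable subfamily, for which it is computed pointwise.

Let $\Lambda=A\sqcup\{\bullet\}$. Let $\ell(s)$ be the letter emitted at $s$, or $\bullet$ if there is none. Define $F\colon D^\Lambda\to D$ by

$$F(X)(s)=F_s\big(e\mapsto X_{\ell(s)}(\mathrm{target}(e))\big).$$

This is well defined because $\kappa K\le2\kappa$.

Let $W$ consist of the words with infinitely many letters from $A$ that lie in $L$ after erasing $\bullet$. Erasure is continuous on this $\Pi_2$ domain, so $W$ has finite rank. By Theorem 5.4, a lower certificate for $W$ and an upper certificate for its complement have the same value $X\in D$.

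Keep countably many roots, and countably many children for each node and letter, preserving the relevant joins and meets. The reachable parts of the two certificates are now countable. Choose measurable representatives of all values. All instances of (C1), and both equations between $X$ and the root values, hold pointwise on a conull measurable set $S_0$.

Put $S_{i+1}=\{s\in S_i:K(s,S_i)=1\}$ and $S_\infty=\bigcap_iS_i$. This set is conull, so it contains $s_0$. From a state in $S_\infty$, every choice and almost every sample leads back into $S_\infty$.

*The value of the product.* Form nodes $(n,s)$ with $s\in S_\infty$ and value $\|n\|(s)$. Along an edge to $s'\in S_\infty$, the children are the pairs $(n',s')$ with $n'\in n\cdot\ell(s)$. Other edges have no children. At a sampling state this changes a Borel integrand only on a null set, so (C1) holds.

We obtain lower and upper certificates for the system of $M$, both of value $X(s_0)$. Hence $X(s_0)=\mathrm{val}(M,L)=\mathrm{wp}(M^\times)$.

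*The value of the game.* Fix $\varepsilon>0$, and assume $X(s_0)>0$, since otherwise Angel has nothing to guarantee. She maintains a node $n_t$ of the lower certificate. She begins with a root whose value at $s_0$ is at least $X(s_0)-\varepsilon$.

At time $t$, let $g=G^{n_t}_{\ell(s_t)}$, computed pointwise. If the move is hers, she takes the least choice whose $g$-value is within $\varepsilon2^{-t}$ of the supremum. After every step, she selects the first child, in a fixed enumeration, whose value at $s_{t+1}$ is within $\varepsilon2^{-t}$ of $g(s_{t+1})$. If there is no child, then $g=0$, and she gives up and chooses $0$ thereafter. This strategy is measurable.

Let $V_t=\|n_t\|(s_t)$. Freeze $V_t$ when the run halts, and set it to 0 after Angel gives up. Against any strategy of Demon, the run stays in $S_\infty$ almost surely, and (C1) gives

$$\mathbb E[V_{t+1}\mid s_0,\dots,s_t]\ge V_t-2\varepsilon2^{-t}.$$

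Moreover, $\limsup_tV_t\le\mathrm{payoff}$ almost surely. This follows from (C1) on halting runs, is trivial after giving up, and follows from (C2) otherwise. The reverse Fatou lemma yields

$$\mathbb E[\mathrm{payoff}]\ge X(s_0)-5\varepsilon.$$

Symmetrically, the upper certificate lets Demon guarantee at most $X(s_0)+5\varepsilon$. Let $\varepsilon\to0$. ∎

## 9 Related Work

### 9.1 Temporal Verification of Higher-Order Programs

The state-passing part of our product is that of [1]. Kobayashi, Tsukada and Watanabe [2] reduce ω-regular verification of nondeterministic programs to higher-order fixed-point logic, and our chains correspond to their infinite call sequences. Watanabe et al. [3] and Walukiewicz [4] treat branching-time properties, which we do not consider.

Recording the greatest priority seen since a variable was bound goes back to Kobayashi and Ong [5]. Our ages generalise the colouring comonad of Grellois and Melliès [6] to an arbitrary monoid, and our live tags adapt Tait's computability method. The works [2–6] concern Boolean truth values and parity conditions. Corollary 5.5 extends their linear-time case to arbitrary monotone effects, and Theorem 3.4 determines the range beyond parity.

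### 9.2 Quantitative Fixed-Point Logics

Kura [7] computes weakest pre-conditions by continuation passing, and Kura and Unno [8] automate this for probabilistic programs. Our target language is a higher-order fixed-point logic of the kind studied in [7, 9, 10]. Our certificates are strategies in a variant of the fixed-point game of Baldan, König and Padoan [11], with a general winning condition in place of parity.

### 9.3 Fixed Points and Borel Games

Determinacy of ordinary Borel games is due to Martin [12]. Lemma 5.3 plays the role of his unravelling step, but produces a fixed-point expression valid in every complete lattice. Its handlers resemble the claims in Walukiewicz's reduction of pushdown games [13]. Serre [14] obtains winning conditions of arbitrary finite Borel rank from stack behaviour.

The strategy in Theorem 8.1 follows the idea of Martin's proof for Blackwell games [15]. The passage to functions modulo null sets is what makes it measurable here. Tsukada [16] shows that the higher-order logics used for verification are harder than branching-time verification itself, and fixed-point solutions of $\Delta^0_3$ games are studied in [17]. We are not aware of an earlier level-by-level equivalence between type order and the Borel class of a trace property.

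## 10 Conclusion

Passing ages along with automaton states extends the denotational product construction to infinite traces, for all monotone effects. The properties that admit such a product are exactly those of finite Borel rank, and the Borel class determines the least possible increase in type order. Automating the resulting mixed fixed-point problems, starting with the finite-state products of Corollary 5.5, remains future work.
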